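\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lil}{\lambda\in\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Interpolation in H\"ormander algebras]
{A Geometric Characterization of Interpolation in H\"ormander Algebras with Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

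\begin{document}

\begin{abstract}
We characterize the interpolating varieties of the algebra $A_p$ of entire functions, for every weight $p$, by a Carleson-type condition on a family of domains that depends only on $p$. The condition is made explicit for all radial subharmonic weights, for all convex weights, and for $|\Im z|+\omega(\Re z)$ with $\omega$ Lipschitz. The last class contains the Beurling weights, quasianalytic or not.
\end{abstract}

\maketitle

\section{Introduction}

To a weight $p$ in the plane (see Section~\ref{prel}) one associates the H\"ormander algebra
\[
A_p=\{f\in H(\C):\log|f|\le A+Bp\ \text{ for some }A,B>0\}.
\]
For $p(z)=|\Im z|+\log(1+|z|^2)$ it consists of the Fourier transforms of the compactly supported distributions on $\R$. The weights $|\Im z|+\omega(|z|)$ correspond in the same way to Beurling ultradistributions \cite{Bj}, and radial weights give the classical algebras of functions of restricted growth.

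A discrete variety is $A_p$-interpolating if all data on it with the growth allowed by $p$ come from a function in $A_p$. This property governs the expansion of solutions of convolution equations in series of exponentials; see \cite{EM} and \cite[Chapter 6]{BG}.

For subharmonic $p$, Berenstein and Li characterized the interpolating varieties by the existence of a function in $A_p$ that vanishes on the variety and has large derivatives there \cite[Corollary 3.5]{BL}. To our knowledge, a description in terms of the distribution of the points has been available only for special weights. The radial doubling ones are treated in \cite[Corollary 4.8]{BL}; see also \cite{HM}. Massaneda, Ortega-Cerd\`a and Ouna\"{\i}es \cite{MOO}, completing work of Ehrenpreis and Malliavin \cite{EM} and Squires \cite{Sq}, solved the problem for non-quasianalytic Beurling weights (Theorem A below). Ouna\"{\i}es \cite{Ou} added some weights with large Laplacian, such as those with $p=O(\Delta p)$, and the radial weights with $\log p(e^r)$ convex and $\log p(r)$ concave. Related spaces, which are outside our setting, are studied in \cite{Zi} (Roumieu ultradistributions) and \cite{MO} (the Bernstein algebra). All these descriptions count points in disks and half-planes.

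Here we solve the problem for every weight (Theorem~\ref{main} and Lemma~\ref{reduction}). Disks and half-planes are replaced by domains $\Omega_\lambda$ on which $p$ is comparable to a harmonic function, and the points are counted with the Green function of $\Omega_\lambda$. The domains do not depend on the variety, and two of them are always enough.

Two explicit results follow. Theorem~\ref{lip} extends the theorem of \cite{MOO} to $|\Im z|+\omega(\Re z)$ with $\omega$ Lipschitz, with no assumption of non-quasianalyticity, subadditivity, monotonicity or symmetry. The balayage condition of \cite{MOO} is then no longer necessary, and it gives way to a condition on annuli in the spirit of Malliavin and Rubel \cite{MR}. Theorem~\ref{tangent} covers all radial subharmonic weights, all convex weights, and their sums.

Inequalities for the Green functions of all subdomains were used by Khabibullin to describe zero sets \cite{Kh}, and condition (ii) of Theorem~\ref{main} is of that kind. The main point here is that one domain for each point suffices. As in \cite{BO,HM,MOO,Ou}, we interpolate by solving a $\bar\partial$-equation with a singular weight. What is new is the term that makes this weight subharmonic: we obtain it by solving a Schr\"odinger equation with potential $2\Delta p/p$.

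Section~\ref{prel} contains the definitions and the statements. Necessity is proved in Section~\ref{nec}. In Section~\ref{suf} we prove sufficiency and construct the domains.

As for notation, $C$ and $c$ are positive constants that may vary from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. Area measure is $dA$, and the Laplacian is normalized so that $\Delta\log|z|=\delta_0$.

\section{Preliminaries}\label{prel}

A \emph{weight} is a measurable function $p:\C\to\R_+$ such that
\begin{itemize}
\item[(w1)] $\log(2+|z|)\lesssim p(z)$,
\item[(w2)] $p(\zeta)\lesssim p(z)$ whenever $|\zeta-z|\le1$.
\end{itemize}
Up to the addition of a constant, this is the definition used in \cite{MOO}. We call $p$ \emph{regular} if it is subharmonic and $\log p$ is Lipschitz, say $|\nabla p|\le Lp$. Lemma~\ref{reduction} below reduces every weight to a regular one.

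\begin{definition}
Let $\Lambda\subset\C$ have no finite accumulation point, and let $m_\lambda\ge1$ be integers. The variety $X=\{(\lambda,m_\lambda)\}_{\lil}$ is \emph{$A_p$-interpolating} if, for all values satisfying
\begin{equation}\label{values}
\sum_{l<m_\lambda}|v_\lambda^l|\le e^{Cp(\lambda)},\qquad\lil,
\end{equation}
with some $C$, there is $f\in A_p$ with $f^{(l)}(\lambda)/l!=v_\lambda^l$ for $\lil$ and $0\le l<m_\lambda$.
\end{definition}

Let $\Omega$ be an open set with non-polar complement. Its Green function $g_\Omega(z,\zeta)$ is taken to be $0$ unless $z$ and $\zeta$ lie in the same component of $\Omega$. The inner radius $\rho_\Omega$ is defined by $\log\rho_\Omega(\zeta)=\lim_{z\to\zeta}(g_\Omega(z,\zeta)+\log|z-\zeta|)$. For $\lambda\in\Lambda\cap\Omega$ we consider the counting function
\[
N(\lambda,\Omega)=m_\lambda\log\rho_\Omega(\lambda)+\sum_{\lambda'\ne\lambda}m_{\lambda'}\,g_\Omega(\lambda,\lambda'),
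\]
which increases with $\Omega$. For $\Omega=D(\lambda,r)$ it is the usual integrated counting function
\[
N(\lambda,r)=m_\lambda\log r+\sum_{0<|\lambda'-\lambda|<r}m_{\lambda'}\log\frac r{|\lambda-\lambda'|}.
\]
We also write $n(z,r)=\sum_{\lambda\in D(z,r)}m_\lambda$ and $P(\lambda,x)=|\Im\lambda|/|x-\lambda|^2$. The result we set out to extend is the following.

\begin{theoremA}[\cite{MOO}]
Let $p(z)=|\Im z|+\omega(|z|)$, where $\omega$ is continuous, increasing and subadditive, $\omega(0)=0$, $\log(1+t)\lesssim\omega(t)$ for $t>1$, and $\int_1^\infty\omega(t)t^{-2}dt<\infty$. Then $X$ is $A_p$-interpolating if and only if $N(\lambda,p(\lambda))\lesssim p(\lambda)$ and
\[
\sup_{x\in\R}\sum_{|\Im\lambda|>\omega(|\lambda|)}m_\lambda P(\lambda,x)<\infty.
\]
\end{theoremA}

The role of the disks and half-planes in Theorem A will be played by the following sets.

\begin{definition}
Let $p$ be a regular weight and $E\subset\C$. Open sets $\Omega_z\ni z$, $z\in E$, form a \emph{test family} on $E$ if there are a constant $M\ge1$, a finite partition $E=E_1\cup\dots\cup E_k$, and functions $h_z$, harmonic in $\Omega_z$ and continuous on its closure, such that:
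\begin{itemize}
\item[(T1)] $p\le h_z\le Mp$ in $\Omega_z$, $h_z=p$ on $\partial\Omega_z$, and $h_z(z)\ge(1+1/M)\,p(z)$.
\item[(T2)] If $z\in E_j$, then $|\nabla h_z|\le Mp$ at the points of $\Omega_z$ at distance less than $1/M$ from $E_j$.
\end{itemize}
\end{definition}

By (T1), $\Omega_z$ is small enough for $p$ to be comparable to a harmonic function there, and large enough to detect the Laplacian of $p$. Condition (T2) prevents points of $E_j$ from hiding in tiny holes of $\Omega_z$. A test family on $\C$ restricts to one on any subset.

A nonempty open set on which $p$ has a harmonic majorant $h$ has non-polar complement. Otherwise the nonnegative superharmonic functions $h$ and $h-p$ would be constant on a dense set, contradicting (w1).

Our main result reads as follows.

\begin{theorem}\label{main}
Every regular weight $p$ has a test family on $\C$ that consists of only two different open sets. Moreover, given a variety $X$ and any test family $\{\Omega_\lambda\}$ on $\Lambda$, the following are equivalent:
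\begin{itemize}
\item[(i)] $X$ is $A_p$-interpolating.
\item[(ii)] There is $C>0$ such that $N(\lambda,\Omega)\le Ch(\lambda)$ for every $\lil$, every open set $\Omega\ni\lambda$ and every harmonic majorant $h$ of $p$ in $\Omega$.
\item[(iii)] There is $C>0$ such that
\[
m_\lambda\le Cp(\lambda)\quad\text{and}\quad N(\lambda,\Omega_\lambda)\le Cp(\lambda)\qquad\text{for all }\lil.
\]
\end{itemize}
\end{theorem}

For weights like those of Theorem A the Green functions can be eliminated. Given a positive function $\omega$ on $\R$, put
\[
I_x(r,R)=\int_{r<|t|<R}\frac{\omega(x+t)}{t^2}\,dt .
\]

\begin{theorem}\label{lip}
Let $\omega:\R\to[2,\infty)$ be Lipschitz with $\log(2+|x|)\lesssim\omega(x)$, and let $p(z)=|\Im z|+\omega(\Re z)$. Then $X$ is $A_p$-interpolating if and only if there is $C>0$ such that:
\begin{itemize}
\item[(a)] $N(\lambda,p(\lambda))\le Cp(\lambda)$ for all $\lil$.
\item[(b)] For all $x\in\R$ and $0<r<R$,
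\[
\sum_{\substack{r<|\lambda-x|\le R\\ |\Im\lambda|>\omega(\Re\lambda)}}m_\lambda P(\lambda,x)\le C\bigl(1+I_x(r,R)\bigr).
\]
\end{itemize}
\end{theorem}

We shall often use the following consequence of the Lipschitz condition:
\begin{equation}\label{dyadic}
I_x(t,2t)\lesssim1\qquad\text{if }t\gtrsim\omega(x).
\end{equation}

Consider next $p=\max(p_1,p_2)$, where $p_1$ is convex and $p_2$ is radial and subharmonic; either one may be absent. Since $p_2$ is an increasing convex function of $\log|z|$, at each point $\lambda$ there is a \emph{tangent} $\ell_\lambda$. By this we mean a function of the form $\Re(az)+b$ or $a\log|z|+b$ with $\ell_\lambda\le p$ and $\ell_\lambda(\lambda)=p(\lambda)$. We shall see that a weight of this form becomes regular when it is replaced by $\max(p,C)$ with $C$ large.

\begin{theorem}\label{tangent}
Let $p=\max(p_1,p_2)$ be a regular weight as above, and let $\Omega_\lambda=\{z:p(z)<2\ell_\lambda(z)\}$. Then $X$ is $A_p$-interpolating if and only if $m_\lambda\lesssim p(\lambda)$ and $N(\lambda,\Omega_\lambda)\lesssim p(\lambda)$ for $\lil$.
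\end{theorem}

For radial $p$ the sets $\Omega_\lambda$ are annuli, possibly degenerate, centered at the origin. For convex $p$ they are convex. The theorem also covers every weight $|\Im z|+\omega(|z|)$ with $\omega(e^s)$ convex, however fast or irregularly $\omega$ grows, because this weight is comparable to $\max(|\Im z|,\omega(|z|))$. At the points with $\pm\Im\lambda\ge\omega(|\lambda|)$ one can then take $\Omega_\lambda=\{\pm\Im z>\omega(|z|)/2\}$.

\begin{remark}
Let $\omega_0$ satisfy the hypotheses of Theorem A, except possibly the convergence of the integral. Then $\omega(x)=2+\int_0^1\omega_0(|x+s|)\,ds$ is Lipschitz, and $|\Im z|+\omega(\Re z)\simeq1+|\Im z|+\omega_0(|z|)$. So Theorem~\ref{lip} applies. The points in the sum in (b) satisfy $|\lambda-x|\gtrsim\omega(x)$, so only $r\gtrsim\omega(x)$ matters. If the integral converges, subadditivity gives $I_x(r,\infty)\lesssim1$ in that range, and (b) becomes the boundedness of the balayage, as in Theorem A.

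The quasianalytic case is different. Take $\omega(x)=2+|x|/\log(e+|x|)$. The sequences $\{in\log n\}_{n\ge2}$ and $\{in\}_{n\ge1}$ both satisfy (a), and both have infinite balayage. The first satisfies (b): the points with $|\lambda-x|\le2|x|$ contribute $O(1)$, and the others contribute $O(1+I_x(r,R))$ because $n(0,t)\lesssim\omega(t)$. The second violates (b) at $x=0$, where the two sides grow like $\log R$ and $\log\log R$. Thus only the first one is interpolating.
\end{remark}

We finish this section by removing the regularity assumption.

\begin{lemma}\label{reduction}
For every weight $p$ there is a regular weight $q\lesssim p$ such that $A_q=A_p$, with $q\simeq p$ if $p$ is subharmonic. A variety is $A_p$-interpolating if and only if it is $A_q$-interpolating and $p\lesssim q$ on $\Lambda$.
\end{lemma}

\begin{proof}
Convolution with a smooth radial probability kernel supported in the unit disk preserves subharmonicity and, by (w2), gives a comparable weight. So we may assume $|\nabla p|\le Lp$.

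Let $q$ be the largest subharmonic minorant of $p$. It satisfies (w1), because $c\log(4+|z|^2)$ is such a minorant. So is $e^{-L|a|}q(\cdot+a)$ for each $a\in\C$. Hence $q(z+a)\le e^{L|a|}q(z)$, and $q$ is a regular weight. If $\log|f|\le Cp$ then $\log|f|\le Cq$, so $A_p=A_q$.

If $X$ is $A_p$-interpolating, interpolating the values $v^0_\lambda=e^{p(\lambda)}$ shows that $p\lesssim q$ on $\Lambda$. When this inequality holds, \eqref{values} has the same meaning for $p$ and for $q$.
\end{proof}

\section{Necessary conditions}\label{nec}

We start from the usual uniform bound for peak functions (compare \cite[Lemma 2.2.6]{BG}).

\begin{lemma}\label{peak}
Let $p$ be a weight and let $X$ be $A_p$-interpolating. There is $C>0$ such that for each $\lil$ some entire function $f_\lambda$ vanishes at every $\lambda'\in\Lambda$ to order at least $m_{\lambda'}$ and satisfies
\[
\lim_{z\to\lambda}\frac{f_\lambda(z)}{(z-\lambda)^{m_\lambda}}=1,\qquad\log|f_\lambda|\le C\bigl(p+p(\lambda)\bigr).
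\]
\end{lemma}

\begin{proof}
Consider the Banach space of data with $\sup_\lambda\sum_l|v_\lambda^l|<\infty$. Let $K_n$ be the set of those interpolated by some $f$ with $|f|\le e^{np}$. The sets $K_n$ are convex and symmetric, they are closed by Montel's theorem, and they cover the space. By Baire's theorem one of them contains a ball centered at $0$.

Hence the data that vanish except for $v_\lambda^{m_\lambda-1}=1$ are interpolated by a function $F_\lambda$ with $\log|F_\lambda|\le Cp$, where $C$ does not depend on $\lambda$. Take $f_\lambda(z)=(z-\lambda)F_\lambda(z)$ and use (w1).
\end{proof}

\begin{proposition}\label{jensen}
Let $p$ be a weight and let $X$ be $A_p$-interpolating. Then condition {\rm(ii)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
The function $C(h+p(\lambda))-\log|f_\lambda|$ is nonnegative and superharmonic in $\Omega$. By the Riesz decomposition theorem it majorizes $\sum_{\lambda'}m_{\lambda'}g_\Omega(\cdot,\lambda')$. Adding $m_\lambda\log|z-\lambda|$ and letting $z\to\lambda$, we get $N(\lambda,\Omega)\le C(h(\lambda)+p(\lambda))\le2Ch(\lambda)$.
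\end{proof}

Condition (ii) implies (iii). The bound for $N(\lambda,\Omega_\lambda)$ is the case $h=h_\lambda$. A constant majorant in $D(\lambda,e)$ gives $m_\lambda\le N(\lambda,e)\lesssim p(\lambda)$.

\begin{proposition}\label{neclip}
Let $p$ be as in Theorem~\ref{lip}. If $X$ is $A_p$-interpolating, then {\rm(a)} and {\rm(b)} hold.
\end{proposition}

\begin{proof}
Since $p$ is Lipschitz, $p\lesssim p(\lambda)$ in $D(\lambda,p(\lambda))$. So (a) follows from Proposition~\ref{jensen}.

Suppose that the sum in (b) is not empty. As in \cite{MOO}, consider the point $\lambda_0$ of the sum closest to $x$, and put $s=|\lambda_0-x|\in(r,R]$. Then $s>2$, $p(\lambda_0)\le2s$ and $\omega(x)\lesssim s$. Thus $u=\log|f_{\lambda_0}|$ satisfies $u\le C(p+s)$, and $p(z)\lesssim s+|z-x|$.

The function $u-m_{\lambda_0}\log|z-\lambda_0|$ is subharmonic and vanishes at $\lambda_0$, so the mean of $u$ over $D(\lambda_0,2s)$ is nonnegative. Since $u\le Cs$ in this disk,
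\[
\int_{D(x,s)}|u|\,dA\lesssim s^3 .
\]
Fix a smooth $\chi\ge0$ with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$, and use the Carleman kernel
\[
\phi(z)=|\Im z|\;\chi\Bigl(\frac{|z-x|}s\Bigr)\Bigl(\frac1{|z-x|^2}-\frac1{4R^2}\Bigr)^+ .
\]
At the points of the sum, $\phi(\lambda)\ge\frac34P(\lambda,x)$. The Laplacian of $\phi$ has three parts:
\begin{itemize}
\item a density of size $O(s^{-3})$ in $D(x,s)$;
\item a positive measure on $\{t\in\R:s/2<|t-x|<2R\}$, with density $O(|t-x|^{-2})$;
\item a positive measure of mass $O(1/R)$ on the circle $|z-x|=2R$.
\end{itemize}
By Green's formula and \eqref{dyadic}, the sum in (b) is at most
\[
\frac43\int\phi\,\Delta u=\frac43\int u\,\Delta\phi\lesssim1+\int_{s/2<|t|<2R}\frac{\omega(x+t)+s}{t^2}\,dt\lesssim1+I_x(s,R).\qedhere
\]
\end{proof}

\section{Sufficient conditions}\label{suf}

We first prove that (iii) implies (i) in Theorem~\ref{main}. After that we construct test families in the three cases of Theorems~\ref{main}, \ref{tangent} and \ref{lip}.

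\subsection{From a test family to interpolation}
Let $p$ be regular. Fix a test family on $\Lambda$, with constant $M$ and partition $\Lambda=\Lambda_1\cup\dots\cup\Lambda_k$, and assume (iii). Put
\[
\eta=1/M,\qquad\kappa=1+\eta/4,\qquad\Omega'_\lambda=\{z\in\Omega_\lambda:h_\lambda(z)>\kappa p(z)\}.
\]
Note that $\lambda\in\Omega_\lambda'$, and that $\kappa^3\le1+\eta$ because $\eta\le1$. We begin with some local consequences of the hypotheses.

\begin{lemma}\label{local}
There is $r\in(0,1/2)$ such that:
\begin{itemize}
\item[(a)] If $\lambda\in\Lambda_j$, $\zeta\in\Omega'_\lambda$ and $\dist(\zeta,\Lambda_j)<r$, then $D(\zeta,2r)\subset\Omega_\lambda$.
\item[(b)] $n(z,1)\lesssim p(z)$ for $z\in\C$, and
\[
\sum_{0<|\lambda'-\lambda|<1}m_{\lambda'}\log\frac1{|\lambda-\lambda'|}\lesssim p(\lambda),\qquad\lil .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $r$ with $3r<1/M$ and $2rM(1+L)<\eta/4$. If the inclusion failed, a segment in $\Omega_\lambda$ of length less than $2r$ would join $\zeta$ to $\partial\Omega_\lambda$. By (T1) and (T2), $|\nabla(h_\lambda/p)|\le M(1+L)$ on this segment. But $h_\lambda/p$ drops along it from more than $1+\eta/4$ to $1$, a contradiction.

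(b) By (a), $D(\lambda,2r)\subset\Omega_\lambda$. Hence
\[
\sum_{0<|\lambda'-\lambda|<2r}m_{\lambda'}\log\frac{2r}{|\lambda-\lambda'|}\le N(\lambda,\Omega_\lambda)+m_\lambda\log\frac1{2r}\lesssim p(\lambda),
\]
and in particular $n(\lambda,r)\lesssim p(\lambda)$. Cover $D(z,1)$ by a bounded number of disks of radius $r/2$. Each of them that meets $\Lambda$ lies in some $D(\lambda,r)$, so $n(z,1)\lesssim p(z)$. The second estimate follows from this one and the displayed inequality.
\end{proof}

The next proposition is the core of the proof.

\begin{proposition}\label{correction}
If $\eps\in(0,r]$ is small enough, there is a subharmonic function $w$ in $\C$ such that
\[
0\le w\lesssim p\qquad\text{and}\qquad\Delta w\ge\frac{n(z,\eps)}{\pi\eps^2}\,dA .
\]
\end{proposition}

\begin{proof}
The conclusion is additive in the variety, so it is enough to treat the points of one piece $\Lambda_j$.

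Convolving $p$ with a smooth radial probability kernel of small support, we get a smooth subharmonic function $q$ with
\[
p\le q\le\kappa p,\qquad|\nabla q|\le Lq,\qquad\Delta q\lesssim q .
\]
Consider the operator
\[
\LL u=-\Delta u+2\,\frac{\Delta q}q\,u,\qquad\text{for which }\LL q=\Delta q\ge0 .
\]
It obeys the maximum principle on bounded open sets, because a continuous function $u$ with $\LL u\le0$ is subharmonic where it is positive.

Let $\Lambda^*\subset\Lambda_j$ be finite and nonempty, and let $D$ be a disk containing all the disks $D(\lambda,1)$, $\lambda\in\Lambda^*$. Put
\[
\sigma=\frac1{\pi\eps^2}\sum_{\lambda\in\Lambda^*}m_\lambda\mathbf 1_{D(\lambda,\eps)} .
\]
Let $U\in C^1(\overline D)$ be the solution of $\LL U=\sigma$ in $D$ with $U=0$ on $\partial D$ (see \cite[Theorem 9.15]{GT}). Then $U\ge0$. We shall bound
\[
K=\max_{\overline D}\,U/q
\]
independently of $\Lambda^*$ and $D$. Below, $C_\eps$ denotes constants that may depend on $\eps$, but not on $\Lambda^*$ or $D$.

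\emph{Step 1: the maximum is almost attained at a point of $\Lambda^*$.} Since $\LL q\ge0$, and $\LL U=0$ off the support of $\sigma$, the maximum principle shows that $K$ is attained on that support. So it is attained within distance $\eps$ of some $\lambda\in\Lambda^*$, which we now fix. In $D(\lambda,1)$ we have, by Lemma~\ref{local}(b),
\[
0\le U\le CKq(\lambda),\qquad|\Delta U|\le(CK+C_\eps)\,q(\lambda).
\]
The interior gradient estimate for Poisson's equation gives $|\nabla(U/q)|\le C_0K+C_\eps$ in $D(\lambda,1/2)$, where $C_0$ depends only on $q$. Therefore
\begin{equation}\label{lower}
\frac{U(\lambda)}{q(\lambda)}\ge(1-C_0\eps)K-C_\eps .
\end{equation}

\emph{Step 2: the Green potential of $\sigma$.} For $z\in\Omega'_\lambda$ let
\[
G(z)=\int g_{\Omega'_\lambda}(z,\zeta)\,\sigma(\zeta)\,dA(\zeta).
\]
This function is continuous and nonnegative, and $\LL G\ge\sigma$ in $\Omega'_\lambda$.

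If $\lambda'\in\Lambda^*$ and $D(\lambda',\eps)$ meets $\Omega'_\lambda$, then $D(\lambda',\eps)\subset\Omega_\lambda$ by Lemma~\ref{local}(a). The mean of $g_{\Omega_\lambda}(\lambda,\cdot)$ over such a disk is at most $g_{\Omega_\lambda}(\lambda,\lambda')$ if $\lambda'\neq\lambda$. It equals $\log\rho_{\Omega_\lambda}(\lambda)+\log(1/\eps)+1/2$ if $\lambda'=\lambda$. As $g_{\Omega'_\lambda}\le g_{\Omega_\lambda}$, condition (iii) yields
\begin{equation}\label{green}
G(\lambda)\le N(\lambda,\Omega_\lambda)+m_\lambda\Bigl(\log\frac1\eps+\frac12\Bigr)\le C_\eps\,q(\lambda).
\end{equation}

\emph{Step 3: a barrier.} Put $h=h_\lambda/\kappa$. Then $h\le Mq$ in $\Omega'_\lambda$, $h=p\le q$ on $\partial\Omega'_\lambda$, and
\[
h(\lambda)\ge(1+\eta)\kappa^{-2}q(\lambda)\ge\kappa\,q(\lambda).
\]
Define
\[
B=\Bigl(1+\frac\eta2\Bigr)q-\frac\eta2\,h .
\]
In $\Omega'_\lambda$ we have $B\ge\frac12(1+\eta)q$. Since $h$ is harmonic,
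\[
\LL B=-\Bigl(1+\frac\eta2\Bigr)\Delta q+\frac{2B}q\,\Delta q\ge0 .
\]
Moreover $B\ge q$ on $\partial\Omega'_\lambda$, and $B(\lambda)\le(1-\eta^2/8)\,q(\lambda)$.

It follows that $\LL(U-KB-G)\le0$ in $\Omega'_\lambda\cap D$, and that $U\le KB$ on the boundary of this set. Since $G\ge0$, the maximum principle gives $U\le KB+G$ in $\Omega'_\lambda\cap D$. By \eqref{green},
\begin{equation}\label{upper}
\frac{U(\lambda)}{q(\lambda)}\le\Bigl(1-\frac{\eta^2}8\Bigr)K+C_\eps .
\end{equation}

\emph{Step 4: conclusion.} Fix $\eps\le\eta^2/(16C_0)$. Comparing \eqref{lower} and \eqref{upper} we get $K\le K_0$, with $K_0$ independent of $\Lambda^*$ and $D$. The function $w^*=2K_0q-U$ satisfies $0\le w^*\le2K_0q$ and
\[
\Delta w^*=2\Bigl(K_0-\frac Uq\Bigr)\Delta q+\sigma\ge\sigma\qquad\text{in }D .
\]
Let $\Lambda^*$ increase to $\Lambda_j$ and $D$ to $\C$. The functions $w^*$ are subharmonic and locally uniformly bounded, so a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function. This limit has the required properties.
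\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
We follow the $\bar\partial$-scheme of \cite{BO,MOO,Ou}. Take $\eps$ and $w$ from Proposition~\ref{correction}, and put
\[
\psi(z)=w(z)+\sum_{\lambda\in D(z,\eps)}m_\lambda\Bigl[\log\frac{|z-\lambda|}\eps+\frac12-\frac{|z-\lambda|^2}{2\eps^2}\Bigr].
\]
The sum is nonpositive, and its Laplacian is $\sum m_\lambda\delta_\lambda-(\pi\eps^2)^{-1}n(z,\eps)\,dA$. Hence $\psi$ is subharmonic and $\psi\le Cp$. Also $\psi\le m_\lambda\log|z-\lambda|+O(1)$ near each $\lambda$.

Lemma~\ref{local}(b), applied at $\lambda'$, gives $C_1$ such that
\[
|\lambda-\lambda'|\ge8\delta_\lambda\quad\text{for }\lambda'\ne\lambda,\qquad\text{where }\delta_\lambda=\tfrac18e^{-C_1p(\lambda)/m_\lambda}.
\]
So the disks $D(\lambda,2\delta_\lambda)$ are disjoint. If $\delta_\lambda\le|z-\lambda|\le2\delta_\lambda$, then $|z-\lambda'|\ge\frac34|\lambda-\lambda'|$ for $\lambda'\neq\lambda$. As $w\ge0$ and $\eps<1/2$, for such $z$ we have
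\begin{equation}\label{annuli}
-\psi(z)\le m_\lambda\log\frac1{\delta_\lambda}+\sum_{\lambda'\ne\lambda}m_{\lambda'}\log^+\frac1{|\lambda-\lambda'|}\lesssim p(z).
\end{equation}

Given values satisfying \eqref{values}, take a smooth cut-off $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
F(z)=\sum_{\lil}\chi\Bigl(\frac{|z-\lambda|}{\delta_\lambda}\Bigr)\sum_{l<m_\lambda}v_\lambda^l(z-\lambda)^l .
\]
Then $|F|+|\bar\partial F|\le e^{Cp}$, and $\bar\partial F$ is supported on the annuli where \eqref{annuli} holds. By (w1), if $\beta$ is large, the subharmonic function $\Psi=2\psi+\beta p$ satisfies $\int|\bar\partial F|^2e^{-\Psi}dA<\infty$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} provides $u$ with $\bar\partial u=\bar\partial F$ and
\[
\int_\C\frac{|u|^2e^{-\Psi}}{(1+|z|^2)^2}\,dA\le\int_\C|\bar\partial F|^2e^{-\Psi}\,dA .
\]
Near $\lambda$ the function $u$ is holomorphic and $e^{-\Psi}\gtrsim|z-\lambda|^{-2m_\lambda}$, so $u$ vanishes at $\lambda$ to order at least $m_\lambda$. Thus $f=F-u$ is entire and interpolates the given values. Finally $\int|f|^2e^{-Cp}dA<\infty$ for some $C$, and the mean value inequality together with (w2) shows that $f\in A_p$.
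\end{proof}

\subsection{Case of an arbitrary regular weight}
To complete the proof of Theorem~\ref{main} we construct a test family with two open sets. The idea is to sweep the Riesz measure of $p$ onto a system of lines, break it into atoms, and remove a neighborhood of the atoms. That small holes can imitate a Schr\"odinger potential is familiar from homogenization \cite{CM}, although we use no result from that theory.

Let $a=1/(1+L)$ and put
\[
S_1=\{\Re z\in a\Z\},\quad S_2=S_1+a/2,\quad E_1=\{\dist(z,S_1)\ge a/4\},\quad E_2=\C\setminus E_1 .
\]
Then $\dist(E_j,S_j)\ge a/4$. Fix $j\in\{1,2\}$.

Let $\tilde p$ be equal to $p$ on $S_j$, and to the Poisson integral of $p$ in each strip of $\C\setminus S_j$. Seen from a point $z$ of a strip, the boundary points at distance more than $t$ have harmonic measure $O(e^{-\pi t/a})$. On the other hand $p(\zeta)\le e^{L|\zeta-z|}p(z)$, and $L<\pi/a$. Hence $\tilde p$ is continuous and $\tilde p\lesssim p$. By the Phragm\'en--Lindel\"of principle $p\le\tilde p$. It follows that $\tilde p$ is subharmonic, with Riesz measure carried by $S_j$.

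Cut $S_j$ into disjoint unit segments $J_i$, $i\ge1$. Let $\mu_i$ be the restriction of $\Delta\tilde p$ to $J_i$, and let $u_i=\mu_i*\log|\cdot|$. Both $u_i$ and $\tilde p-u_i$ are subharmonic and their sum is continuous, so $u_i$ is continuous.

Approximate $\mu_i$ weakly by finitely supported positive measures on $J_i$ of the same mass. Their potentials converge to $u_i$ in $L^1_{\rm loc}$, and uniformly on the set $\{\dist(z,J_i)\ge a/8\}$. Near $J_i$ we apply Hartogs' lemma, using the continuity of $u_i$. We find that one of these potentials, say $u_i'$, satisfies
\[
u_i'\le u_i+2^{-i}\ \text{ in }\C,\qquad|u_i'-u_i|\le2^{-i}\ \text{ where }\dist(z,J_i)\ge a/8 .
\]
Define
\[
h^j=2\Bigl(\tilde p+1+\sum_{i\ge1}(u_i'-u_i)\Bigr),\qquad\Omega^j=\{h^j>p\}.
\]
On any bounded set the series converges uniformly once finitely many terms are omitted. So $h^j$ is harmonic outside a discrete subset of $S_j$, and it tends to $-\infty$ at the points of that subset. Also $h^j\le2\tilde p+4\le Cp$ in $\C$, and $h^j\ge2p$ where $\dist(z,S_j)\ge a/8$. Hence (T1) holds with $\Omega_z=\Omega^j$ and $h_z=h^j$ for $z\in E_j$.

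If $\dist(\zeta,E_j)<a/16$, then $h^j$ is positive and harmonic in $D(\zeta,a/16)$. Harnack's inequality gives $|\nabla h^j(\zeta)|\lesssim h^j(\zeta)\lesssim p(\zeta)$, which is (T2). This finishes the proof of Theorem~\ref{main}.\qed

\subsection{Case of radial and convex weights}
Let $p=\max(p_1,p_2)$ be a weight as in Section~\ref{prel}, and let $\ell$ be any of its tangents. Suppose that $|\zeta|\ge2$ and $\ell(\zeta)\ge0$. By (w2), $Cp(\zeta)-\ell$ is a positive harmonic function in $D(\zeta,1)$, so
\begin{equation}\label{gradl}
|\nabla\ell|\lesssim p(\zeta)\qquad\text{in }D(\zeta,1/2).
\end{equation}
Replace $p$ by $\max(p,C)$ so that it is constant in $D(0,2)$. Then \eqref{gradl}, applied to the tangent at $\zeta$, gives $p(z)\ge p(\zeta)(1-C|z-\zeta|)$ for $|z-\zeta|<1/2$. For $|\zeta|<2$ this inequality is trivial, since $p$ attains its minimum at $\zeta$. So the modified weight is regular, as announced.

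\begin{proof}[Proof of Theorem~\ref{tangent}]
It suffices to check that the sets $\Omega_\lambda$ form a test family on $\Lambda$. Take $h_\lambda=2\ell_\lambda$. If $\ell_\lambda$ is singular at $0$, then $0\notin\overline{\Omega_\lambda}$, so (T1) holds for every $M\ge2$.

Split $\Lambda$ into $\Lambda\setminus D(0,3)$ and $\Lambda\cap D(0,3)$. For the first piece, (T2) follows from \eqref{gradl}. The second piece is finite, and each of its functions $h_\lambda$ has bounded gradient in $\Omega_\lambda\cap D(0,4)$.
\end{proof}

\subsection{Case $p(z)=|\Im z|+\omega(\Re z)$}
It remains to prove that (a) and (b) of Theorem~\ref{lip} are sufficient. As in \cite{MOO}, we first pass to a comparable subharmonic weight. We write $z=x+iy$.

The distance from $x\in\R$ to the graph of $\omega$ is comparable to $\omega(x)$. So a small multiple of the regularized distance to that graph \cite[Chapter VI, Theorem 2]{St} gives a smooth function $\tau$ on $\R$ with
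\[
\tau\simeq\omega,\qquad\tau\le\omega,\qquad|\tau'|\le\tfrac12,\qquad\tau|\tau''|\le1 .
\]
Define
\[
q(z)=\frac{\tau(x)^2+y^2}{2\tau(x)}\quad\text{if }|y|\le\tau(x),\qquad q(z)=|y|\quad\text{otherwise}.
\]
Then $q\simeq p$, and $q$ is of class $C^1$ with bounded gradient. For $|y|<\tau(x)$,
\[
q_{xx}+q_{yy}=\frac1\tau+\frac{\tau''}2\Bigl(1-\frac{y^2}{\tau^2}\Bigr)+\frac{\tau'^2y^2}{\tau^3}\in\Bigl[\frac1{2\tau},\frac2\tau\Bigr].
\]
Thus $q$ is a regular weight.

\begin{lemma}\label{family}
Let $E_0=\{|y|\le\tau(x)/2\}$ and $E_\pm=\{\pm y>\tau(x)/2\}$. The sets
\[
\Omega_z=D(z,\tau(x)/4)\quad(z\in E_0),\qquad\Omega_z=\Omega_\pm:=\{\pm\Im\zeta>(2-\sqrt3)\,\tau(\Re\zeta)\}\quad(z\in E_\pm)
\]
form a test family for $q$.
\end{lemma}

\begin{proof}
For $z\in E_\pm$ take $h_z(\zeta)=\pm2\Im\zeta$. Then $\Omega_\pm=\{h_z>q\}$, $h_z\le2q$ and $h_z(z)\ge\frac85q(z)$. The gradient of $h_z$ is constant.

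For $z\in E_0$ let $h_z$ be the Poisson integral of $q$ in $\Omega_z$. Since $|\tau'|\le1/2$, this disk lies in $\{|\Im\zeta|<\tau(\Re\zeta)\}$, and there $q\simeq\tau(x)$ and $\Delta q\simeq1/\tau(x)$. The difference $h_z-q$ is the Green potential of $\Delta q$ in the disk. It is therefore $O(\tau(x))$, it is comparable to $\tau(x)$ at the center, and its gradient is $O(1)$.
\end{proof}

Assume now (a) and (b). Condition (a) gives
\begin{equation}\label{count}
m_\lambda\le n(\lambda,p(\lambda)/2)\lesssim p(\lambda).
\end{equation}
It also gives $N(\lambda,\Omega_\lambda)\lesssim p(\lambda)$ for $\lambda\in E_0$. By Theorem~\ref{main} and symmetry, we only have to prove
\begin{equation}\label{goal}
N(\lambda,\Omega_+)\lesssim\Im\lambda,\qquad\lambda\in\Lambda\cap E_+ .
\end{equation}

On $\Omega_+$ we have $p(\zeta)\simeq\Im\zeta$. As $\omega$ is Lipschitz, there is then $c_0>0$ such that
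\begin{equation}\label{gap}
|\zeta-t|>c_0\,\omega(t)\qquad\text{for all }\zeta\in\Omega_+,\ t\in\R .
\end{equation}
Our first task is to extend (b) to all the points in $\Omega_+$.

\begin{lemma}\label{allpoints}
For $x\in\R$ and $c_0\omega(x)\le r<R\le\infty$,
\[
\sum_{\substack{\lambda\in\Lambda\cap\Omega_+\\ r<|\lambda-x|\le R}}m_\lambda P(\lambda,x)\lesssim1+I_x(r,R).
\]
\end{lemma}

\begin{proof}
We may assume $R<\infty$. By (b), only the points with $\Im\lambda\le\omega(\Re\lambda)$ need attention. For these put $D_\lambda=D(\lambda,c_1p(\lambda))$. If $c_1$ is small, then $p\simeq p(\lambda)$ in $D_\lambda$, and $D_\lambda$ is contained in
\[
\Sigma=\{\zeta:|\Im\zeta|\le2\omega(\Re\zeta),\ r/2<|\zeta-x|<2R\}.
\]
Moreover, for $c_1$ small, $D_\lambda$ can meet $D_{\lambda'}$ only if $\lambda'\in D(\lambda,p(\lambda)/2)$. So \eqref{count} gives $\sum m_\lambda\mathbf 1_{D_\lambda}\lesssim p$. Consequently
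\[
\sum m_\lambda P(\lambda,x)\lesssim\sum m_\lambda\int_{D_\lambda}\frac{dA(\zeta)}{p(\zeta)|\zeta-x|^2}\lesssim\int_\Sigma\frac{dA(\zeta)}{|\zeta-x|^2}.
\]
The part of $\Sigma$ where $|\Re\zeta-x|\le r$ has area $O(r^2)$ and contributes $O(1)$. The rest contributes at most $4I_x(r,2R)$, and we conclude by \eqref{dyadic}.
\end{proof}

The second ingredient is that the Green function of $\Omega_+$ decays faster than that of the upper half-plane $\H$. Recall that
\begin{equation}\label{half}
g_{\Omega_+}(z,\zeta)\le g_\H(z,\zeta)=\log\Bigl|\frac{z-\bar\zeta}{z-\zeta}\Bigr|\le\frac{2\,\Im z\,\Im\zeta}{|z-\zeta|^2},\qquad z,\zeta\in\H .
\end{equation}
We use Tsuji's inequality \cite[Theorem III.67]{Ts} in the following form. Let $\Omega$ be a domain that contains no full circle centered at $x$, and let $\theta(t)$ be the angular measure of $\Omega\cap\partial D(x,t)$. If $z\in\Omega$ and $|z-x|<R/4$, then the harmonic measure at $z$ of $\partial D(x,R)$ in $\Omega\cap D(x,R)$ is at most
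\[
C\exp\Bigl(-\pi\int_{2|z-x|}^{R/2}\frac{dt}{t\,\theta(t)}\Bigr),
\]
where $C$ is an absolute constant.

\begin{lemma}\label{decay}
There is $c>0$ such that, if $z=x+iy$ and $\zeta$ lie in $\Omega_+$ and $s=|\zeta-x|>8y$, then
\[
g_{\Omega_+}(z,\zeta)\lesssim y\,P(\zeta,x)\,e^{-cI_x(y,s)} .
\]
\end{lemma}

\begin{proof}
By \eqref{gap}, $y>c_0\omega(x)$, so $\omega(x\pm t)\lesssim t$ for $t\ge y$. By \eqref{gap} again, for such $t$ the upper half of $\partial D(x,t)$ contains two disjoint arcs that miss $\Omega_+$, starting at $x\pm t$ and of lengths $c\,\omega(x\pm t)$. Hence
\[
\frac\pi{t\,\theta(t)}\ge\frac1t+\frac c\pi\,\frac{\omega(x+t)+\omega(x-t)}{t^2},\qquad t\ge y .
\]
Apply Tsuji's inequality with $R=s/2$, and use \eqref{dyadic}. The harmonic measure at $z$ of $\partial D(x,s/2)$ in $\Omega_+\cap D(x,s/2)$ is then at most $C(y/s)e^{-cI_x(y,s)}$, with a new $c$.

The function $g_{\Omega_+}(\cdot,\zeta)$ is harmonic in $\Omega_+\cap D(x,s/2)$ and vanishes on $\partial\Omega_+$. By \eqref{half} it is at most $4\Im\zeta/s$ on the circle. The maximum principle finishes the proof.
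\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{lip}]
Let $\lambda=x+iy\in\Lambda\cap E_+$, so that $y\simeq p(\lambda)$. We split the points $\lambda'\in\Lambda\cap\Omega_+$ that appear in $N(\lambda,\Omega_+)$ into three groups.

\emph{Points with $|\lambda'-\lambda|<y/2$, including $\lambda$.} Here $g_\H(\lambda,\lambda')\le\log(3y/|\lambda-\lambda'|)$, and $\rho_{\Omega_+}(\lambda)\le2y$. Since $y\le p(\lambda)$, condition (a) and \eqref{count} bound their contribution by
\[
N(\lambda,y)+n(\lambda,y/2)\log3\le Cy .
\]

\emph{Points with $|\lambda'-\lambda|\ge y/2$ and $|\lambda'-x|\le8y$.} By \eqref{half}, $g_{\Omega_+}(\lambda,\lambda')\le8\Im\lambda'/y$. For $t\ge c_0\omega(x)$, Lemma~\ref{allpoints} and \eqref{dyadic} show that the points of $\Omega_+$ with $t<|\lambda'-x|\le2t$ satisfy $\sum m_{\lambda'}\Im\lambda'\lesssim t^2$. By \eqref{gap} there are no points of $\Omega_+$ with $|\lambda'-x|\le c_0\omega(x)$. Summing over dyadic values of $t$ up to $8y$, we see that this group contributes $O(y)$.

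\emph{Points with $|\lambda'-x|>8y$.} Define $r_k$, $k\ge0$, by $I_x(y,r_k)=k$, with $r_k=\infty$ if there is no such number. By Lemmas~\ref{decay} and \ref{allpoints}, the points of this group with $r_k<|\lambda'-x|\le r_{k+1}$ contribute at most
\[
Cy\,e^{-ck}\bigl(1+I_x(r_k,r_{k+1})\bigr)\le2Cy\,e^{-ck}.
\]
The sum over $k$ is $O(y)$.

This proves \eqref{goal}, and with it the theorem.
\end{proof}

\end{document}
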